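\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hv}{\widehat{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp Limits for Quickest Estimation of a Cascade Source\\ in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cascade spreads at unit speed through a network from one of $n$ candidate vertices, and every vertex emits a noisy signal of its state at every time step. The task is to locate the source quickly. Sridhar and Poor found the optimal Bayesian and minimax values of this problem to first order in regular trees and up to constant factors in lattices, and conjectured their order in general graphs.

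We determine both values up to an additive $o(1)$ in regular trees, in lattices, and in every vertex-transitive graph whose vertices can be told apart. In the $\ell$-dimensional lattice they equal $((\ell+1)!\,2^{-\ell}c_\ell\log n)^{1/(\ell+1)}+O(1)$ for an explicit large-deviations constant $c_\ell$. For every graph of bounded degree and every prior, we give an estimator whose Bayes cost is within an additive constant of the optimum, and a first-order formula for the optimal values. Finally, we settle the conjecture. Its Bayesian half holds in all locally finite graphs. Its minimax half fails already in a tree of maximum degree three, and we find the correct order for bounded degrees.
\end{abstract}

\section{Introduction}

An infection or a piece of malware is easiest to contain while it is still near its point of origin. That is also when it is hardest to find. Tests make errors, and in a large network the few affected vertices are outnumbered by false positives. Waiting makes the cascade easier to see, but lets it grow. Sridhar and Poor \cite{SP} formulated this tradeoff as a sequential estimation problem and asked how the best achievable performance depends on the network. In this paper we answer that question for their model of deterministic spread.

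\subsection{Summary of contributions}

The main theorems of \cite{SP} concern $n$ candidates that form a ball. They state that the optimal Bayesian and minimax values are $(1+o(1))\log\log n/\log(k-1)$ in the $k$-regular tree, and lie between two constant multiples of $(\log n)^{1/(\ell+1)}$ in the $\ell$-dimensional lattice. We strengthen these results in three ways.

First, we replace both estimates by one formula with additive error $o(1)$ (Theorem \ref{thm:hom}). In lattices even the leading constant is new. It is not the constant suggested by comparing the accumulated information with the entropy $\log n$. A mistake there costs about $n^{1/\ell}$, so mistakes must be polynomially rare, and an error exponent enters the answer.

Second, we treat all graphs of bounded degree, with arbitrary candidate sets and priors. An explicit estimator is Bayes-optimal up to an additive constant, with no moment condition on the signals. Above a threshold on the allowed error, which is zero in trees and lattices, the minimax value equals the worst Bayesian value up to an additive constant (Theorem \ref{thm:add}). When the two relative entropies of the signals are finite, we compute both values to first order (Theorem \ref{thm:first}).

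Third, we settle \cite[Conjecture 3.7]{SP} on general graphs. We prove its Bayesian half without any bound on the degrees, show that both inequalities in its minimax half can fail, and give the correct minimax order for bounded degrees (Theorem \ref{thm:conj}).

\subsection{Related work}

\noindent{\bf Source estimation from a noisy time series.} The closest work is \cite{SP}, which extends \cite{SPseq,SPbayes}. The model, the two objectives, the neighborhood growth function, and the idea of treating near and far candidates separately come from these papers. Sridhar, Routtenberg and Poor \cite{SRP} later studied random Susceptible-Infected cascades on graphs of bounded degree, under a diagnostic testing model. They bound the stopping time and the error, with high probability, by an inverse growth function evaluated at a multiple of $\log n$, and leave optimality open. Their rule compares a vertex only with candidates whose distance from it is at least proportional to the current time. We use the same device, and our upper bound in Theorem \ref{thm:conj}(a) is close to their argument. Estimation from a noiseless snapshot \cite{SZ} and quickest detection of a cascade \cite{ZVLT} are related but different problems.

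\medskip
\noindent{\bf Sequential testing and decision feedback.} Stopping once the posterior risk is small is a classical rule \cite{Lorden,BV}. Lorden \cite{Lorden} showed, for a fixed testing problem with i.i.d.\ observations and vanishing sampling cost, that such a rule loses only the cost of a bounded number of observations. Theorem \ref{thm:add} is a statement of this type that is uniform in the number of hypotheses, the prior and the size of the losses. Comparing one likelihood with the sum of its competitors, and bounding that sum by fractional moments, goes back to Forney \cite{Forney}; see also \cite{GMS}. The constant $c_\ell$ expresses a tradeoff between rate and reliability of the kind studied there. A sum of many independent likelihood ratios can typically be far below its mean, a fact familiar from Derrida's random energy model \cite{Derrida}.

\subsection{Notation}

Throughout, $G=(V,E)$ is infinite, connected and locally finite, $d$ is its graph distance, and $\cN_v(t):=\{u:d(u,v)\le t\}$. Put
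$$
f_v(t):=\sum_{s=0}^t|\cN_v(s)|,\qquad F_v(z):=\min\{t\in\mathbb{Z}_{\ge0}:f_v(t)\ge z\}.
$$
Since $|\cN_v(t)|$ is increasing and at least $t+1$,
\begin{equation}\label{eq:growth}
\tfrac12(t+1)^2\le f_v(t)\le|\cN_v(t)|^2,\qquad\text{and}\qquad \frac{f_v(t)}{t+1}\ \text{ is increasing in $t$.}
\end{equation}
In particular $F_v(jz)+1\le j(F_v(z)+1)$ for every positive integer $j$.

When the degrees are bounded, $\Delta$ denotes the maximum degree. Then at most $\Delta^j$ vertices lie at distance $j$ from a given vertex, and $|\cN_v(t)|\le\Delta^{t+1}$. A set is \emph{$t$-separated} if its pairwise distances exceed $2t$. By greedy coloring, any finite set is a union of at most $\Delta^{2t+1}$ disjoint $t$-separated sets.

Logarithms are natural. The letters $c,C$ denote positive constants that may change from line to line and never depend on the candidate set or the prior.

\subsection{Organization}

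Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. Sections \ref{sec:bayes} and \ref{sec:minimax} prove the Bayesian and minimax parts of Theorem \ref{thm:add}. Sections \ref{sec:first}, \ref{sec:hom} and \ref{sec:conj} prove Theorems \ref{thm:first}, \ref{thm:hom} and \ref{thm:conj}. Section \ref{sec:conclusion} lists what remains open.

\section{Problem formulation}\label{sec:model}

We use the model of \cite{SP}. Let $Q_0\neq Q_1$ be mutually absolutely continuous probability measures. At each time $t=0,1,\ldots$ we observe a signal $y_w(t)$ from every $w\in V$. Under the law $\p_v$, for which the source $v^*$ is $v$, the signals are independent, and $y_w(t)\sim Q_1$ if $w\in\cN_v(t)$, while $y_w(t)\sim Q_0$ otherwise. Let $\cF_t$ be the information available at time $t$. An \emph{estimator} is a pair $(T,\hv)$, where $T$ is a stopping time that is almost surely finite for every candidate source, and $\hv\in V$ is $\cF_T$-measurable.

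\medskip
\noindent{\it The Bayesian objective.} A \emph{prior} is a finitely supported probability vector $\pi$ on $V$, and $\E_\pi:=\sum_v\pi_v\E_v$. Put
$$
\val_B^*(\pi):=\inf_{(T,\hv)}\E_\pi[T+d(v^*,\hv)].
$$
For a finite set $U$, we write $\val_B^*(U)$ when $\pi$ is uniform on $U$.

\medskip
\noindent{\it The minimax objective.} For a finite set $U$ and $\alpha>0$, put
$$
\val_M^*(U,\alpha):=\inf\Big\{\max_{v\in U}\E_v[T]\ :\ \max_{v\in U}\E_v[d(v,\hv)]\le\alpha\Big\},\qquad\inf\emptyset:=\infty.
$$

We allow randomized estimators, with the randomness included in $\cF_0$. This is only a convenience: our estimators ignore the signals $y_w(0)$, $w\notin U$, and these form an infinite nondegenerate i.i.d.\ sequence from which the randomness can be generated. Some of our results concern the candidate sets considered in \cite{SP}.

\begin{assumption}\label{as:ball}
The set $V_n$ has $n$ elements, and $\cN_{v_0}(r_n)\subseteq V_n\subset\cN_{v_0}(r_n+1)$ for a fixed vertex $v_0$ and integers $r_n$.
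\end{assumption}

\noindent{\it The signals.} Let $\xi:=\log(dQ_1/dQ_0)$ and $\psi(\theta):=\log\E_{Q_0}[e^{\theta\xi}]$ for $\theta\in[0,1]$. The function $\psi$ is continuous and strictly convex, and it vanishes at $0$ and $1$. Put
$$
\kappa:=e^{\psi(1/2)}<1,\qquad D:=\E_{Q_1}[\xi]=\psi'(1),\qquad D':=-\E_{Q_0}[\xi]=-\psi'(0),\qquad\sigma^2:=\mathrm{Var}_{Q_1}(\xi).
$$
The last three quantities are positive. We assume that they are finite only where we say so. (The proofs in \cite{SP} use $D+D'<\infty$ and $\E_{Q_1}[e^{2\xi}]<\infty$, which make all three finite.) Let $\p_\emptyset$ be the law under which all signals are i.i.d.\ with law $Q_0$. The density of $\p_v$ with respect to $\p_\emptyset$ on $\cF_t$ is
$$
L_v(t):=\prod_{s=0}^t\prod_{w\in\cN_v(s)}e^{\xi(y_w(s))}.
$$

\noindent{\it Local ambiguity.} Two vertices may have the same balls from some radius on, and then no amount of data separates them. To account for this, let
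$$
g_{uv}(t):=\sum_{s=0}^t|\cN_u(s)\,\triangle\,\cN_v(s)|,\qquad g(t):=\min_{u\ne v}g_{uv}(t).
$$
For a graph of bounded degree, define the finite quantities
\begin{equation}\label{eq:omega}
\omega(t):=\sum_{j\ge1}j\Delta^j\kappa^{\max\{j^2/16,\,g(t)\}},\qquad\alpha_G:=\lim_{t\to\infty}\omega(t).
\end{equation}
We call $G$ \emph{resolving} if $g(t)\to\infty$; for bounded degrees this means $\alpha_G=0$. Lattices and trees without leaves are resolving. Indeed, a geodesic from $u$ to $v$ can be extended indefinitely in these graphs, so $g(t)\ge t+1$.

\section{Results}\label{sec:results}

\subsection{Results on trees, lattices and other homogeneous graphs}

Call $G$ \emph{homogeneous} if $|\cN_v(t)|$ does not depend on $v$. Every vertex-transitive graph is homogeneous. In this case we drop the subscript from $|\cN_v(t)|$, $f_v$ and $F_v$. Define
\begin{equation}\label{eq:h}
h_n:=\min_{0<\theta\le1}\frac{\log n+\theta\log r_n}{\theta D-\psi(\theta)}.
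\end{equation}
Let $\theta_n$ be the minimizer, let $a_n:=D-\psi(\theta_n)/\theta_n$, and let $Z$ be a standard normal variable. Put
$$
m_n:=\E\Big[F\Big(h_n+\frac{\sigma\sqrt{h_n}}{a_n}Z\Big)\Big].
$$

\begin{theorem}\label{thm:hom}
Let $G$ be homogeneous, let $\{V_n\}$ satisfy Assumption \ref{as:ball}, and suppose $\E_{Q_1}[\xi^2]<\infty$. Then $m_n=F(h_n)+O(1)$, and for every fixed $\alpha>\alpha_G$,
$$
\val_M^*(V_n,\alpha)=m_n+o(1),\qquad m_n-o(1)\le\val_B^*(V_n)\le m_n+\alpha_G+o(1).
$$
In particular, if $G$ is resolving then both values are $m_n+o(1)$, for every $\alpha>0$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\{V_n\}$ satisfy Assumption \ref{as:ball}, suppose $\E_{Q_1}[\xi^2]<\infty$, and fix $\alpha>0$. In the $k$-regular tree with $k\ge3$, both $\val_B^*(V_n)$ and $\val_M^*(V_n,\alpha)$ equal
$$
\E\Big[F\Big(\frac{\log n}{D}+\frac{\sigma\sqrt{\log n}}{D^{3/2}}Z\Big)\Big]+o(1)=\frac{\log\log n}{\log(k-1)}+O(1).
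$$
In the $\ell$-dimensional lattice, both equal
$$
m_n+o(1)=\Big(\frac{(\ell+1)!}{2^\ell}\,c_\ell\log n\Big)^{\frac1{\ell+1}}+O(1),\qquad c_\ell:=\min_{0<\theta\le1}\frac{1+\theta/\ell}{\theta D-\psi(\theta)}.
$$
\end{corollary}

The constant $c_\ell$ lies strictly between $1/D$ and $(1+1/\ell)/D$. For $Q_0=N(0,1)$ and $Q_1=N(\mu,1)$ it is $(1+\sqrt{1+2/\ell})^2/(2\mu^2)$.

\medskip
\noindent{\it Proof summary.} It is safe to stop once $L_{v^*}(t)$ exceeds $r_n$ times the sum of the likelihood ratios of the distant candidates, and it is not safe much earlier. The logarithm of this sum concentrates near $\min_\theta(\log n+\psi(\theta)f(t))/\theta$. The variable $\log L_{v^*}(t)$ is approximately normal with mean $Df(t)$. The two sides balance when $f(t)=h_n$, and the normal fluctuations give the term involving $Z$.

\subsection{Results on graphs of bounded degree}

Fix a prior $\pi$. Sums and minima over candidates will range over its support. For a candidate $v$ and $\delta>0$, define
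\begin{equation}\label{eq:R}
R_v(t):=\sum_{u:\,d(u,v)>2t}d(u,v)\frac{\pi_uL_u(t)}{\pi_vL_v(t)},\qquad\tau_v^\delta:=\min\{t\ge0:R_v(t)\le\delta\}.
\end{equation}
These stopping times are bounded, because the sum is eventually empty. We write $\tau_v:=\tau_v^1$.

\begin{definition}[Two-stage estimator]\label{def:est}
Stop at $T:=\min_v\tau_v$, and let $z$ attain the minimum. Output a candidate $\hv\in\cN_z(2T)$ that maximizes $L_{\hv}(T)$.
\end{definition}

\begin{theorem}\label{thm:add}
Let $G$ have bounded degree.
\begin{enumerate}
\item[(a)] For every prior $\pi$, the two-stage estimator satisfies $\E_\pi[T+d(v^*,\hv)]\le\val_B^*(\pi)+C$, and
$$
\Big|\val_B^*(\pi)-\sum_v\pi_v\E_v[\tau_v]\Big|\le C,\qquad C=C(\Delta,\kappa).
$$
\item[(b)] For every $\alpha>\alpha_G$ and every finite $U\subset V$,
$$
\Big|\val_M^*(U,\alpha)-\sup_{\pi\text{ on }U}\val_B^*(\pi)\Big|\le C,\qquad C=C(G,\kappa,\alpha).
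$$
\end{enumerate}
\end{theorem}

\noindent{\it Proof summary.} Under $\p_v$, the process $R_v^{1/2}$ shrinks in mean by a factor $\kappa^{t+1}$ or better at time $t$. An estimator that stops long before $\tau_v$ therefore stops while $R_v$ is very large. By a change of measure, it then makes large errors under other sources.

\medskip
The next theorem gives a deterministic formula. Define
\begin{equation}\label{eq:Psi}
\Psi_v(t):=\sum_{u:\,d(u,v)>2t}\ \min_{0\le\theta\le1}\Big(\frac{\pi_u\,d(u,v)}{\pi_v}\Big)^{\theta}e^{\psi(\theta)f_u(t)-\theta Df_v(t)},
\end{equation}
which is nonincreasing in $t$, and let $t_v(\pi):=\min\{t\ge0:\Psi_v(t)\le1/2\}$.

\begin{theorem}\label{thm:first}
Let $G$ have bounded degree and suppose $D,D'<\infty$. For every $\epsilon>0$ there is $C=C(\epsilon,\Delta,Q_0,Q_1)$ such that for every prior $\pi$ and every $v$ in its support,
$$
|\E_v[\tau_v]-t_v(\pi)|\le\epsilon\,t_v(\pi)+C.
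$$
Consequently, for fixed $\alpha>\alpha_G$, and along any sequence of priors or candidate sets for which the respective right hand side tends to infinity,
$$
\val_B^*(\pi)\sim\sum_v\pi_vt_v(\pi),\qquad\val_M^*(U,\alpha)\sim\sup_{\pi\text{ on }U}\sum_v\pi_vt_v(\pi).
$$
\end{theorem}

\subsection{The conjecture on general graphs}

Conjecture 3.7 of \cite{SP} asserts that, for every infinite locally finite graph, every sequence $\{V_n\}$ satisfying Assumption \ref{as:ball} and every $\alpha>0$,
\begin{equation}\label{eq:conj}
\val_B^*(V_n)\asymp\frac1n\sum_{v\in V_n}F_v(\log n),\qquad\val_M^*(V_n,\alpha)\asymp\max_{v\in V_n}F_v(\log n).
\end{equation}
Here $\asymp$ means equality up to constant factors for large $n$, and we read the inverse $f_v^{-1}$ of \cite{SP} as the integer-valued function $F_v$. Connectedness is no restriction, since only the component of $v_0$ matters and it must be infinite. For a finite set $U$, define
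$$
t^\sharp(U):=\min\Big\{t\ge0:\sum_{u,v\in U}d(u,v)\,e^{-f_u(t)-f_v(t)}\le1\Big\}.
$$

\begin{theorem}\label{thm:conj}
Let $\{V_n\}$ satisfy Assumption \ref{as:ball}.
\begin{enumerate}
\item[(a)] If $D<\infty$, the first relation in \eqref{eq:conj} holds in every locally finite graph, with constants depending only on $Q_0,Q_1$.
\item[(b)] If $G$ has bounded degree, $D,D'<\infty$ and $\alpha>\alpha_G$, then for every finite $U\subset V$,
$$
c\,t^\sharp(U)-C\le\val_M^*(U,\alpha)\le C\,t^\sharp(U)+C.
$$
\item[(c)] There is a tree of maximum degree three in which $\max_{v\in V_n}F_v(\log n)\asymp\sqrt{\log n}$, but $\val_M^*(V_n,\alpha)=O(\log\log n)$ for every $\alpha>0$.
\item[(d)] There is a locally finite tree in which, for every $\alpha>0$, $\val_M^*(V_n,\alpha)=\infty$ for all large $n$.
\end{enumerate}
\end{theorem}

The reason for (c) is that a slowly growing candidate need not compete with all $n$ candidates. Those with fast growth are ruled out early. The conditions $\alpha>\alpha_G$ and $D<\infty$ cannot simply be dropped; see Remarks \ref{rem:alpha} and \ref{rem:D}.

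\section{Analysis of the Bayesian setting}\label{sec:bayes}

For a prior $\pi$, write $\Theta^\delta(\pi):=\sum_v\pi_v\E_v[\tau_v^\delta]$ and $\Theta:=\Theta^1$.

\subsection{Behavior of the statistic $R_v$}

\begin{lemma}\label{lem:drift}
For every $\p_v$-almost surely finite stopping time $S$ and every integer $k\ge0$,
\begin{equation}\label{eq:drift}
\E_v\big[R_v(S+k)^{1/2}\mid\cF_S\big]\le R_v(S)^{1/2}\kappa^{k(S+1)}.
\end{equation}
Moreover, for $\delta\le\delta'$,
\begin{equation}\label{eq:threshold}
\E_v[\tau_v^\delta]\le\E_v[\tau_v^{\delta'}]+C+C\log(\delta'/\delta)\,\E_v\Big[\frac1{\tau_v^{\delta'}+1}\Big],\qquad C=C(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
If $d(u,v)>2t$, then $\cN_u(t)$ and $\cN_v(t)$ are disjoint. So under $\p_v$ the ratios $L_u(t)/L_u(t-1)$, for these $u$, have mean one and are jointly independent of $\cF_{t-1}$ and $L_v(t)$. Also $\E_{Q_1}[e^{-\xi/2}]=\kappa$, and the range of summation in \eqref{eq:R} shrinks with $t$. Jensen's inequality therefore gives
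$$
\E_v[R_v(t)^{1/2}\mid\cF_{t-1}]\le R_v(t-1)^{1/2}\kappa^{|\cN_v(t)|}.
$$
Iterating on each event $\{S=s\}$ proves \eqref{eq:drift}. Now take $S=\tau_v^{\delta'}$. By Markov's inequality, $\p_v(\tau_v^\delta>S+k\mid\cF_S)\le\min\{1,(\delta'/\delta)^{1/2}\kappa^{k(S+1)}\}$. Summing over $k$ gives \eqref{eq:threshold}.
\end{proof}

\subsection{Performance of the two stages}

A \emph{coarse estimator} is an estimator $(T,z)$ with $T$ bounded and $z$ a candidate. Its \emph{gross error} under $v$ is
$$
\Gamma_v:=\E_v\big[d(v,z)\mathbf 1(d(v,z)>2T)\big].
$$
Replacing $T$ by a later stopping time, while keeping $z$, cannot increase $\Gamma_v$.

\begin{lemma}\label{lem:coarse}
In any locally finite graph, let $T:=\min_v\tau_v^\delta$ and let $z$ attain the minimum. Then $\E_v[T]\le\E_v[\tau_v^\delta]$ for every $v$ in the support of $\pi$, and $\sum_v\pi_v\Gamma_v\le\delta$.
\end{lemma}

\begin{proof}
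The first claim is immediate. For the second, change measure to $\p_\emptyset$ at time $T$:
\[
\sum_v\pi_v\Gamma_v=\E_\emptyset[\pi_zL_z(T)R_z(T)]\le\delta\,\E_\emptyset\Big[\sum_v\pi_vL_v(T)\Big]=\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fine}
Let $G$ have bounded degree, and let $(T,z)$ be a coarse estimator for the candidate set $U$ with $T\ge t_0$. Let $\hv$ maximize $L_u(T)$ over $u\in U\cap\cN_z(2T)$. Then $\E_v[d(v,\hv)]\le2\Gamma_v+\omega(t_0)$ for all $v\in U$.
\end{lemma}

\begin{proof}
If $d(v,z)>2T$ then $d(v,\hv)\le2d(v,z)$, so this event contributes at most $2\Gamma_v$. Suppose instead that $d(v,z)\le2T$ and $\hv=u$, where $j:=d(u,v)\ge1$. Then $L_u(T)\ge L_v(T)$ and $T\ge t_1:=\max\{t_0,\lceil j/4\rceil\}$. Under $\p_v$, the process $(L_u(t)/L_v(t))^{1/2}$ is a nonnegative supermartingale with mean $\kappa^{g_{uv}(t)}$. By the maximal inequality, the event just described has probability at most $\kappa^{g_{uv}(t_1)}$.

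For $s\le\lfloor j/4\rfloor$, the balls $\cN_u(s)$ and $\cN_v(s)$ are disjoint and each has at least $s+1$ elements. Hence $g_{uv}(t_1)\ge\max\{j^2/16,g(t_0)\}$. Multiplying by $j$ and summing over $u$ gives at most $\omega(t_0)$.
\end{proof}

\subsection{Lower bounding the optimal value: Proof of Theorem \ref{thm:add}(a)}

By Lemmas \ref{lem:coarse} and \ref{lem:fine}, the cost of the two-stage estimator is at most $\Theta(\pi)+2+\omega(0)\le\Theta(\pi)+C$. It remains to show that every estimator $(S,\hv)$ of finite cost satisfies
\begin{equation}\label{eq:compare}
\Theta(\pi)\le\E_\pi[S]+\bar d+C,\qquad\text{where }\bar d:=\E_\pi[d(v^*,\hv)].
\end{equation}
For each candidate $v$, define the stopping time $S_v:=\max\{S,\lceil d(v,\hv)/2\rceil\}$ and put $H_{v,k}:=\kappa^{k(1+d(v,\hv)/2)}$. By \eqref{eq:drift} and the inequality $\sqrt x\le1+x$,
\begin{equation}\label{eq:tail}
\p_v(\tau_v>S_v+k)\le\E_v\big[R_v(S_v)^{1/2}\kappa^{k(S_v+1)}\big]\le\kappa^k+\E_v[R_v(S_v)H_{v,k}].
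\end{equation}
If $d(u,v)>2S_v$, then $u\neq\hv$, and so $d(u,v)\le d(u,\hv)(1+d(v,\hv))$. Changing measure from $\p_v$ to $\p_u$ at time $S_v$ therefore gives
\begin{align*}
\pi_v\E_v[R_v(S_v)H_{v,k}]&=\sum_u\pi_u\,d(u,v)\,\E_u\big[H_{v,k}\mathbf 1(d(u,v)>2S_v)\big]\\
&\le\E_\pi\big[d(v^*,\hv)(1+d(v,\hv))H_{v,k}\big].
\end{align*}
Choose $k_0=k_0(\Delta,\kappa)$ so that $\sum_{k\ge k_0}\sum_{j\ge0}(1+j)\Delta^j\kappa^{k(1+j/2)}\le1/2$. Grouping the candidates $v$ by $j=d(v,\hv)$, we see that the last display sums to at most $\bar d/2$ over all $v$ and all $k\ge k_0$. Finally, $\E_v[\tau_v]\le\E_v[S_v]+k_0+\sum_{k\ge k_0}\p_v(\tau_v>S_v+k)$. With \eqref{eq:tail}, this gives
$$
\Theta(\pi)\le\Big(\E_\pi[S]+\frac{\bar d}2+1\Big)+k_0+\frac1{1-\kappa}+\frac{\bar d}2,
$$
which is \eqref{eq:compare}.\qed

\section{Analysis of the minimax setting}\label{sec:minimax}

In this section $G$ has bounded degree, $U$ is finite, and $\Theta_*:=\sup_{\pi\text{ on }U}\Theta(\pi)$.

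\subsection{From priors to the worst case}

\begin{lemma}\label{lem:sep}
Let $\lambda\ge1$. Suppose that for every prior $\pi$ on $U$ there is a coarse estimator with $T\ge t_0$, $\E_\pi[T]\le m$ and $\sum_v\pi_v\Gamma_v\le\lambda^{-2}$. Then there is an estimator such that, for all $v\in U$,
$$
\E_v[T]\le m+\frac2\lambda,\qquad\E_v[d(v,\hv)]\le\frac{2(m+2)}\lambda+\omega(t_0).
$$
\end{lemma}

\begin{proof}
Consider the convex hull of the vectors $(\E_v[T]+\lambda\Gamma_v)_{v\in U}$ of the given coarse estimators. Suppose it is disjoint from $(-\infty,m+2/\lambda)^U$. Then the separating hyperplane theorem gives a prior $\pi$ whose inner product with all these vectors is at least $m+2/\lambda$. But the estimator associated with $\pi$ has inner product at most $m+1/\lambda$, a contradiction. So some random mixture of the coarse estimators has $\E_v[T]+\lambda\Gamma_v\le m+2/\lambda$ for all $v$. Apply Lemma \ref{lem:fine} to this mixture.
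\end{proof}

\subsection{The cost of a smaller threshold}

We shall need $\lambda$ of order $\Theta_*$, and hence a threshold $\delta$ of order $\Theta_*^{-2}$. By \eqref{eq:threshold}, lowering the threshold is costly only for sources at which $\tau_v$ is often small. The next two lemmas show that such sources do not affect the supremum over priors.

\begin{lemma}\label{lem:restart}
Let $q\ge1$ be an integer and suppose $p:=\p_v(\tau_v\le q)>0$. Then $\E_v[\tau_v]\le Cq/p$, where $C=C(\Delta,\kappa)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:drift}, $R_v^{1/2}$ is a $\p_v$-supermartingale. Markov's inequality, applied conditionally on $\tau_v\le q$, gives $\p_v(R_v(q)\le4)\ge p/2$.

Fix $k\ge2$, put $t:=k(q+1)-1$, and let $B$ be the set of candidates at distance more than $2t$ from $v$. For $0\le j<k$, $u\in B\cup\{v\}$ and $A\subseteq B$, define
$$
L_u^{(j)}:=\prod_{s=0}^q\prod_{w\in\cN_u(s)}e^{\xi(y_w(j(q+1)+s))},\qquad R_A^{(j)}:=\sum_{u\in A}d(u,v)\frac{\pi_uL_u^{(j)}}{\pi_vL_v^{(j)}}.
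$$
Let $R_A$ be the part of the sum $R_v(t)$ indexed by $A$. Under $\p_v$ the variables $R_B^{(j)}$ are i.i.d., and $R_B^{(0)}\le R_v(q)$. So with probability at least $1-(1-p/2)^k$, some $j$ has $R_B^{(j)}\le4$.

Split $B$ into at most $\Delta^{2t+1}$ sets $A$ that are $t$-separated. For such a set, the variables $L_u^{(j)}$ and $L_u(t)/L_u^{(j)}$, $u\in A\cup\{v\}$, depend on disjoint sets of signals. Jensen's inequality gives, as in Lemma \ref{lem:drift},
$$
\E_v\big[R_A^{1/2}\,\mathbf 1(R_A^{(j)}\le4)\big]\le2\kappa^{f_v(t)-f_v(q)}\le2\kappa^{t^2/4},
$$
where we used $t\ge2q+1$. Since $R_v(t)^{1/2}\le\sum_AR_A^{1/2}$ and $R_A^{(j)}\le R_B^{(j)}$, we obtain
$$
\p_v(\tau_v>t)\le\p_v(R_v(t)>1)\le(1-p/2)^k+2(t+1)\Delta^{2t+1}\kappa^{t^2/4}.
$$
The sum of the right hand side over $k\ge2$ is at most $2/p+C$. Hence $\E_v[\tau_v]\le(q+1)(2+2/p+C)$.
\end{proof}

\begin{lemma}\label{lem:small}
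There is $C_1=C_1(\Delta,\kappa)$ with the following property. Let $q\ge1$ be an integer and $\delta=e^{-q}$. Every prior $\pi$ on $U$ satisfies $\Theta^\delta(\pi)\le\Theta_*+C_1q$. If $\Theta_*\ge C_1q^2$, then $\Theta^\delta(\pi)\le\Theta_*+C_1$.
\end{lemma}

\begin{proof}
Let $A:=\{v:\p_v(\tau_v\le q)\ge1/q\}$ and $a:=\pi(A)$. For $v\notin A$ we have $\E_v[1/(\tau_v+1)]\le2/q$. So \eqref{eq:threshold} gives
\begin{equation}\label{eq:small}
\Theta^\delta(\pi)\le\Theta(\pi)+C+Cqa,
\end{equation}
which proves the first claim.

Let $\pi'$ be obtained from $\pi$ by halving the weights in $A$ and dividing all weights by $1-a/2$. Its statistics satisfy $R_v'\ge R_v/2$, so its stopping times satisfy $\tau_v'\ge\tau_v^2$. By \eqref{eq:threshold}, $\E_v[\tau_v']\ge\E_v[\tau_v]-C$. By Lemma \ref{lem:restart}, $\E_v[\tau_v]\le Cq^2$ for $v\in A$. Therefore
$$
(1-a/2)\Theta_*\ge(1-a/2)\Theta(\pi')\ge\Theta(\pi)-Caq^2-C.
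$$
Together with \eqref{eq:small}, this gives $\Theta^\delta(\pi)\le\Theta_*+C-a(\Theta_*/2-Cq^2)$, and the second claim follows.
\end{proof}

\subsection{Putting everything together: Proof of Theorem \ref{thm:add}(b)}

Any feasible estimator shows that $\val_B^*(\pi)\le\val_M^*(U,\alpha)+\alpha$ for all $\pi$ on $U$. By part (a), it remains to prove $\val_M^*(U,\alpha)\le\Theta_*+C$.

Choose $t_0$ with $\omega(t_0)<\alpha$. For a constant $K\ge1$, let $\lambda:=K(\Theta_*+2)$, $q:=\lceil2\log\lambda\rceil$ and $\delta:=e^{-q}$. Delay the estimators of Lemma \ref{lem:coarse} until time $t_0$ if they stop earlier. They then satisfy the hypothesis of Lemma \ref{lem:sep} with
$$
m:=t_0+\sup_\pi\Theta^\delta(\pi)\le t_0+\Theta_*+C_1q.
$$
If $K=K(G,\kappa,\alpha)$ is large enough, then $2(m+2)/\lambda+\omega(t_0)\le\alpha$, and so $\val_M^*(U,\alpha)\le m+2$. Since $q\le C\log(\Theta_*+2)$, either $\Theta_*\ge C_1q^2$ or $q\le C$. In both cases Lemma \ref{lem:small} gives $m\le\Theta_*+C$.\qed

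\begin{remark}\label{rem:alpha}
The conclusion of Theorem \ref{thm:add}(b) holds for all $\alpha>0$ if and only if $G$ is resolving. To see the remaining direction, suppose $g(t)\le k$ for all $t$. For $t\ge k$, choose $U=\{u,v\}$ with $g_{uv}(t)\le k$. Then $\cN_u(s)=\cN_v(s)$ for some $s\le k$, so $d(u,v)\le k$ and every Bayesian value on $U$ is at most $k$. The Hellinger affinity of $\p_u$ and $\p_v$ on $\cF_t$ is at least $\kappa^k$, so the two error probabilities of any test at time $t$ sum to at least $\kappa^{2k}/2$. Using the event $\{T\le t,\hv=v\}$ as the test gives $2\alpha+\val_M^*(U,\alpha)/t\ge\kappa^{2k}/2$. For $\alpha<\kappa^{2k}/4$, these minimax values are therefore unbounded.
\end{remark}

\section{Analysis of the stopping times: Proof of Theorem \ref{thm:first}}\label{sec:first}

\subsection{Preliminary results: Sums of likelihood ratios}

\begin{lemma}\label{lem:sum}
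Let $X_1,\ldots,X_k\ge0$ be random variables and $\mu:=\sum_i\E[\min\{1,X_i\}]$. Then $\p(\sum_iX_i\ge1)\le\mu$. If the $X_i$ are independent, then $\p(\sum_iX_i<1)\le e^{1-\mu/2}$.
\end{lemma}

\begin{proof}
Neither event changes if $X_i$ is replaced by $\min\{1,X_i\}$. Now apply Markov's inequality to $\sum_iX_i$ and to $e^{-\sum_iX_i}$, using $e^{-x}\le1-x/2$ on $[0,1]$.
\end{proof}

For $\theta\in[0,1]$, let $dQ_\theta:=e^{\theta\xi-\psi(\theta)}dQ_0$. The mean of $\xi$ under $Q_\theta$ is $\psi'(\theta)$. Let $W_b$ be a sum of $b$ independent copies of $\xi$; we also write $Q_\theta$ for the product measure. Define
$$
\varphi(x,b):=\E_{Q_0}\big[\min\{1,e^{W_b-x}\}\big],\qquad\chi(x,b):=\min_{0\le\theta\le1}e^{\psi(\theta)b-\theta x}.
$$
We have $\varphi\le\chi\le1$, since $\min\{1,y\}\le y^\theta$. Both functions are nonincreasing in each argument; for $\varphi$ and $b$ this follows from Jensen's inequality. By convexity, $\chi(x,b)=1$ if and only if $x\le-D'b$. A change of measure gives, for every $\theta\in[0,1]$,
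\begin{equation}\label{eq:tilt}
\varphi(x,b)=e^{\psi(\theta)b-\theta x}\,\E_{Q_\theta}\big[e^{-J_\theta(W_b-x)}\big],\qquad J_\theta(y):=\max\{\theta y,(\theta-1)y\}\le|y|.
\end{equation}

\begin{lemma}\label{lem:chi}
Suppose $D,D'<\infty$ and $\epsilon\in(0,1]$. There are $\eta>0$ and $b_0$ such that the following hold for all real $x$ and all $b'\ge(1+\epsilon)b$.
\begin{enumerate}
\item[(a)] If $\chi(x,b)<1$, then $\chi(x+y,b')\le e^{-\eta y}\chi(x,b)$ for all $y\ge0$.
\item[(b)] If $b\ge b_0$, then $\varphi(x,b)\ge\chi(x,b')/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\eta\in(0,1)$ with $(1+\epsilon)\psi'(\eta)\le\psi'(0)$. Then $x>\psi'(0)b\ge\psi'(\eta)b'$, so the minimum defining $\chi(x,b')$ is attained at some $\theta\ge\eta$. Using this $\theta$ gives $\chi(x+y,b')\le e^{-\eta y}\chi(x,b')\le e^{-\eta y}\chi(x,b)$.

(b) We may take $b'=(1+\epsilon)b$. Since $Q_\theta\le C(Q_0+Q_1)$, the laws of $\xi$ under the $Q_\theta$ are uniformly integrable. So the weak law of large numbers holds uniformly in $\theta$. Write $x=yb$ and let $b$ be large. If $y\le-(1+\epsilon/2)D'$, then $\varphi(x,b)\ge Q_0(W_b\ge x)\ge1/2$. If $y\ge(1+\epsilon/2)D$, then $\varphi(x,b)\ge e^{-x}Q_1(W_b\le x)\ge e^{-x}/2$. Both bounds are at least $\chi(x,b')/2$.

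For $y$ in the compact interval between these cases, put $I_j(y):=\max_\theta\{\theta y-j\psi(\theta)\}$, and let $\theta$ attain $I_1(y)$. We claim that $I_{1+\epsilon}(y)>I_1(y)$. If $0<\theta<1$, this holds because $\psi(\theta)<0$. If $\theta\in\{0,1\}$, it holds because $-(1+\epsilon)D'<y<(1+\epsilon)D$, so $I_{1+\epsilon}(y)$ is not attained at an endpoint. By continuity, $I_{1+\epsilon}-I_1\ge\gamma$ on the interval for some $\gamma>0$.

The optimality of $\theta$ gives $J_\theta(\psi'(\theta)b-x)=0$. As $J_\theta$ is $1$-Lipschitz, \eqref{eq:tilt} yields
\[
\varphi(x,b)\ge e^{-b(I_1(y)+\gamma)}\,Q_\theta\big(|W_b-\psi'(\theta)b|\le\gamma b\big)\ge\tfrac12e^{-bI_{1+\epsilon}(y)}=\tfrac12\chi(x,b').\qedhere
\]
\end{proof}

Now fix $\epsilon\in(0,1]$, a prior $\pi$ and a candidate $v$. Write $t_v:=t_v(\pi)$ and $w_u:=\log(\pi_ud(u,v)/\pi_v)$. The term of $\Psi_v(t)$ indexed by $u$ is $\chi(Df_v(t)-w_u,f_u(t))$. In the rest of this section constants may depend on $\epsilon$.

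\subsection{Upper bounding the stopping time}

Let $t+1\ge(1+\epsilon)(t_v+1)$, so that $f_u(t)\ge(1+\epsilon)f_u(t_v)$ for all $u$ by \eqref{eq:growth}. Put $x:=(1-\epsilon/4)Df_v(t)$. Then $x\ge Df_v(t_v)+\epsilon Df_v(t)/4$. By Lemma \ref{lem:sum},
$$
\p_v(\tau_v>t)\le Q_1(W_{f_v(t)}<x)+\sum_{u:\,d(u,v)>2t}\chi(x-w_u,f_u(t)).
$$
The first term is at most $e^{\beta x+\psi(1-\beta)f_v(t)}$ for $\beta\in(0,1)$. Since $\psi'(1)=D$, this is at most $e^{-cf_v(t)}$ for a small fixed $\beta$. Every term of $\Psi_v(t_v)$ is less than one, so Lemma \ref{lem:chi}(a) bounds the sum by $e^{-\eta\epsilon Df_v(t)/4}\Psi_v(t_v)$. Summing over $t$ gives $\E_v[\tau_v]\le(1+\epsilon)t_v+C$.

\subsection{Lower bounding the stopping time}

We may assume that $t:=t_v-1$ is large. All limits below are taken as $t\to\infty$, uniformly in $\pi$, in $v$ and in graphs of maximum degree $\Delta$. Define $s_1,s_2$ by
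$$
s_1+1=\Big\lfloor\frac{t+1}{1+\epsilon}\Big\rfloor,\qquad s_2+1=\Big\lfloor\frac{s_1+1}{1+\epsilon}\Big\rfloor.
$$
Let $x:=Df_v(s_1)$, and let $B$ be the set of candidates at distance more than $2t$ from $v$. We claim that
\begin{equation}\label{eq:noise}
\p_v\Big(\sum_{u\in B}e^{w_u}L_u(s_2)\ge e^x\Big)\to1.
\end{equation}

\noindent{\bf Case 1: $\chi(x-w_u,f_u(s_1))=1$ for some $u\in B$.} Then $x-w_u\le-(1+\epsilon)D'f_u(s_2)$. By the law of large numbers, this one term is at least $e^x$ with probability tending to one.

\smallskip
\noindent{\bf Case 2: there is no such $u$.} Put $y:=Df_v(t)-x$, which is at least $ct^2$ by \eqref{eq:growth}. Lemma \ref{lem:chi}(b), Lemma \ref{lem:chi}(a) and the inequality $\Psi_v(t)>1/2$ give
$$
\sum_{u\in B}\varphi(x-w_u,f_u(s_2))\ge\frac12\sum_{u\in B}\chi(x-w_u,f_u(s_1))\ge\frac12e^{\eta y}\Psi_v(t)\ge\frac14e^{ct^2}.
$$
Some $t$-separated subset of $B$ carries at least a fraction $\Delta^{-2t-1}$ of the first sum, and this share tends to infinity. The variables $L_u(s_2)$ indexed by this subset are independent, so Lemma \ref{lem:sum} proves \eqref{eq:noise}.

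\smallskip
With probability tending to one, $\log L_v(s_2)\le(1+\epsilon/2)Df_v(s_2)$. Since $x\ge(1+\epsilon)Df_v(s_2)$, it follows that $\p_v(R_v(s_2)\ge M)\to1$, where $M:=e^{\epsilon Df_v(s_2)/2}$. Since $R_v^{1/2}$ is a supermartingale, $\p_v(\tau_v\le s_2,\,R_v(s_2)\ge M)\le M^{-1/2}$. Hence $\p_v(\tau_v\le s_2)\to0$, and
$$
\E_v[\tau_v]\ge(1-o(1))(1+\epsilon)^{-2}t_v.
$$
After rescaling $\epsilon$, the two bounds give the first claim of Theorem \ref{thm:first}. The second follows from Theorem \ref{thm:add}.\qed

\section{Analysis of homogeneous graphs: Proof of Theorem \ref{thm:hom}}\label{sec:hom}

\subsection{Preliminary results: The critical window}

Let $n$ be large, and write $r,h,\theta,a$ for $r_n,h_n,\theta_n,a_n$. The denominator in \eqref{eq:h} increases strictly and continuously from $0$ to $D$, and $r\le n$. Hence
\begin{equation}\label{eq:hbounds}
\frac{\log n}D\le h\le\frac{\log n+\log r}{D}\le\frac{2\log n}D,\qquad\theta D-\psi(\theta)\ge\frac{\log n}h\ge\frac D2.
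\end{equation}
So $\theta\ge\theta_0$ for a constant $\theta_0>0$, and $D\le a\le D/\theta_0$. The function $s\mapsto\log n+s\log r-(sD-\psi(s))h$ is nonnegative and strictly convex, vanishes at $\theta$, and has derivative $\log r>0$ at $s=1$. Thus $\theta$ is unique, $\theta<1$, and
\begin{equation}\label{eq:foc}
\psi'(\theta)h=Dh-\log r.
\end{equation}
Define $x(b):=Db-a(b-h)$. Since $\theta ah=\log n+\theta\log r$, we have
\begin{equation}\label{eq:level}
n\,r^\theta e^{\psi(\theta)b-\theta x(b)}=1\qquad\text{for all }b.
\end{equation}

Let $\zeta_t:=\sqrt{f(t)}-\sqrt h$. By \eqref{eq:growth}, $\zeta_t-\zeta_{t-1}\ge|\cN(t)|/(2\sqrt{f(t)})\ge1/2$. So for $K\ge1$ there are at most $4K+1$ times with $|\zeta_t|\le K$, and the sum of $\zeta_t^{-2}$ over all other times is at most $C/K$. Also $|f(t)-h|\ge|\zeta_t|\max\{\sqrt{f(t)},\sqrt h\}$. With $\Phi$ the standard normal distribution function, the definition of $F$ gives
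\begin{equation}\label{eq:pt}
m_n=\sum_{t\ge0}p_t,\qquad p_t:=\Phi\Big(\frac{a(h-f(t))}{\sigma\sqrt h}\Big),\qquad\big|p_t-\mathbf 1(f(t)<h)\big|\le C\zeta_t^{-2}.
\end{equation}
In particular $m_n=F(h)+O(1)=O(\sqrt{\log n})$. Below, $K$ is large and fixed, the constants $C$ do not depend on $K$, and $o(1)$ refers to $n\to\infty$.

\subsection{Upper bounding the optimal values}

Fix $t_0$ with $\omega(t_0)<\alpha$, and put $\lambda:=\log n$ and $\delta:=\lambda^{-2}/2$. Given a prior $\pi$ on $V_n$, form the stopping times $\tau_v^\delta$ using the prior $\pi_v':=(\pi_v+1/n)/2$. Distances in $V_n$ are at most $4r$, $\pi_v'\ge1/(2n)$, and $\sum_u(\pi_u')^\theta\le n^{1-\theta}$. Write $b=f(t)$. By Lemma \ref{lem:sum}, the bound $\varphi\le\chi$ and \eqref{eq:level}, every $v\in V_n$ satisfies
\begin{align*}
\p_v(\tau_v^\delta>t)&\le Q_1\big(W_b<x(b)+b^{1/4}\big)+\sum_u\Big(\frac{4r\pi_u'}{\delta\pi_v'}\Big)^\theta e^{\psi(\theta)b-\theta x(b)-\theta b^{1/4}}\\
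&\le Q_1\big(W_b-Db<a(h-b)+b^{1/4}\big)+\frac8\delta e^{-\theta_0b^{1/4}}.
\end{align*}
If $\zeta_t\ge-K$ then $b\ge h/2$, so the last term sums to $o(1)$ over these times. For $|\zeta_t|\le K$, the first term is $p_t+o(1)$ by the central limit theorem. For $\zeta_t>K$, it is at most $C\zeta_t^{-2}$ by Chebyshev's inequality. For $\zeta_t<-K$, which includes all $t<t_0$, we use the trivial bound $1\le p_t+C\zeta_t^{-2}$. Summing over $t$,
$$
\E_v\big[\max\{\tau_v^\delta,t_0\}\big]\le m:=m_n+C/K+o(1),
$$
uniformly in $\pi$ and $v$.

Since $\pi\le2\pi'$, Lemma \ref{lem:coarse} applied to $\pi'$ gives $\sum_v\pi_v\Gamma_v\le\lambda^{-2}$. So Lemma \ref{lem:sep} applies. As $m/\lambda\to0$, the resulting estimator is feasible for large $n$. Letting $K\to\infty$ gives $\val_M^*(V_n,\alpha)\le m_n+o(1)$. The upper bound on $\val_B^*(V_n)$ follows from $\val_B^*(V_n)\le\val_M^*(V_n,\alpha)+\alpha$ by letting $\alpha\downarrow\alpha_G$.

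\subsection{Lower bounding the optimal values}

Let $\bar t$ be the last time with $\zeta_t\le K$. Then $f(\bar t)\le2h$ and $\bar t+1\le2\sqrt h$. Put $\rho:=\bar t\lceil\log\log n\rceil$. Homogeneity gives $|\cN(j\bar t)|\le|\cN(\bar t)|^j\le(2h)^j$. Hence
\begin{equation}\label{eq:rho}
|\cN(8\rho)|\le e^{O((\log\log n)^2)}<n,\qquad\text{and so}\qquad8\rho\le r.
\end{equation}
The ball $\cN_{v_0}(r)$ contains two disjoint balls of radius $\lfloor r/4\rfloor$, so $|\cN(\lfloor r/4\rfloor)|\le n/2$. For each $v\in V_n$ we can therefore choose greedily a $\bar t$-separated set $B_v\subset V_n$, at distance more than $r/4$ from $v$, with $|B_v|\ge n/(2|\cN(2\bar t)|)\ge n/(8h^2)$.

For $t\le\bar t$, put $b_t:=f(t)$ if $\zeta_t\ge-K$, and $b_t:=\lceil h\rceil$ otherwise. Thus $b_t\ge f(t)$ and $b_t=h+O(\sqrt h)$.

\begin{lemma}\label{lem:rem}
Fix $\eta\in(0,1)$. For large $n$, all $v\in V_n$ and all $t\le\bar t$,
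$$
\p_v\Big(r\sum_{u\in B_v}L_u(t)<e^{x(b_t)-\eta\sqrt h}\Big)\le\frac1h.
$$
\end{lemma}

\begin{proof}
Write $b=b_t$ and $y:=x(b)-\log r-\eta\sqrt h$. By \eqref{eq:level}, $e^{\psi(\theta)b-\theta y}=e^{\theta\eta\sqrt h}/n$. By \eqref{eq:foc}, the mean $\psi'(\theta)b$ of $W_b$ under $Q_\theta$ is $y+O(\sqrt h)$.

For $s\in[\theta_0,1]$ we have $\xi^2e^{s\xi-\psi(s)}\le C(1+\xi^2e^\xi)$, and the right hand side is $Q_0$-integrable. So $\xi^2$ is uniformly integrable under these measures $Q_s$, and the variance of $\xi$ is continuous and positive in $s$. By Lindeberg's theorem, the central limit theorem holds uniformly in $s\in[\theta_0,1]$. Therefore
$$
Q_\theta\big(|W_b-y|\le\theta_0\eta\sqrt h/2\big)\ge c(K,\eta)>0
$$
for large $n$. Now \eqref{eq:tilt} and monotonicity give
$$
|B_v|\,\varphi(y,f(t))\ge|B_v|\,\varphi(y,b)\ge\frac{c(K,\eta)}{8h^2}e^{\theta_0\eta\sqrt h/2}.
$$
Under $\p_v$, the variables $L_u(t)$, $u\in B_v$, are independent and involve only signals with law $Q_0$. Apply Lemma \ref{lem:sum} to $e^{-y}L_u(t)$.
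\end{proof}

Let $\pi$ be uniform on $V_n$, let $(T,\hv)$ be an estimator of finite Bayes cost, and put $\bar d:=\E_\pi[d(v^*,\hv)]$. For $t\le\bar t$, consider the $\cF_t$-measurable events
$$
\cE_v:=\{T\le t,\ d(v,\hv)\le\rho\},\qquad\cG_v:=\Big\{r\sum_{u\in B_v}L_u(t)\ge e^{\eta\sqrt h}L_v(t)\Big\}.
$$
On $\cE_v$, every $u\in B_v$ satisfies $d(u,\hv)\ge r/8$ by \eqref{eq:rho}. A change of measure gives
$$
\p_v(\cE_v\cap\cG_v)\le e^{-\eta\sqrt h}\sum_{u\in B_v}r\,\p_u(\cE_v)\le8e^{-\eta\sqrt h}\sum_{u\in V_n}\E_u\big[d(u,\hv)\mathbf 1(d(v,\hv)\le\rho)\big].
$$
The average of the right hand side over $v\in V_n$ is at most $8e^{-\eta\sqrt h}|\cN(\rho)|\,\bar d$. Also
$$
\p_v(T>t)\ge\p_v(\cG_v)-\p_v(\cE_v\cap\cG_v)-\p_v(d(v,\hv)>\rho).
$$
Averaging over $v$, and using Lemma \ref{lem:rem} and Markov's inequality, we obtain
\begin{equation}\label{eq:lower}
\p_\pi(T>t)\ge Q_1\big(W_{f(t)}\le x(b_t)-2\eta\sqrt h\big)-\frac1h-\Big(8e^{-\eta\sqrt h}|\cN(\rho)|+\frac1\rho\Big)\bar d.
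\end{equation}
For $|\zeta_t|\le K$, the first term is at least $p_t-C\eta-o(1)$ by the central limit theorem. For $\zeta_t<-K$ we have $x(b_t)=Dh+O(1)$, so the first term is at least $1-C\zeta_t^{-2}$ by Chebyshev's inequality. By \eqref{eq:rho} and the choice of $\rho$, the subtracted terms sum to $o(1)(1+\bar d)$ over $t\le\bar t$. Finally, $\sum_{t>\bar t}p_t\le C/K$. Summing \eqref{eq:lower} therefore gives
$$
\E_\pi[T]\ge m_n-C/K-CK\eta-o(1)(1+\bar d),
$$
uniformly over estimators. In the minimax problem $\bar d\le\alpha$. In the Bayesian problem we add $\bar d$ to both sides, which absorbs the term $o(1)\bar d$. Letting $n\to\infty$, then $\eta\to0$, then $K\to\infty$ proves both lower bounds.\qed

\subsection{Trees and lattices: Proof of Corollary \ref{cor:main}}

Both graphs are resolving, so both values equal $m_n+o(1)$.

\smallskip
\noindent{\bf Case 1: the $k$-regular tree.} Here $f(t)\asymp(k-1)^t$, so $F(z)=\log z/\log(k-1)+O(1)$. Also $r=O(\log n)$, so \eqref{eq:hbounds} gives $h=\log n/D+O(\log\log n)$, $\theta\to1$ and $a\to D$. Replace $(h,a)$ by $(\log n/D,D)$ in \eqref{eq:pt}. This changes each term with $|\zeta_t|\le K$ by $o(1)$, and the sum of the other terms by at most $C/K$. As $K$ is arbitrary, $m_n$ changes by $o(1)$.

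\smallskip
\noindent{\bf Case 2: the $\ell$-dimensional lattice.} Here $|\cN(t)|=2^\ell t^\ell/\ell!+O(t^{\ell-1})$. Hence $F(z)=((\ell+1)!\,z/2^\ell)^{1/(\ell+1)}+O(1)$ and $\log r=(\log n)/\ell+O(1)$. The coefficient of $\log r$ in \eqref{eq:h} is at most $1/D$ for every $\theta$, so $h=c_\ell\log n+O(1)$. Now use $m_n=F(h)+O(1)$.\qed

\section{Analysis of general graphs: Proof of Theorem \ref{thm:conj}}\label{sec:conj}

\subsection{The Bayesian value: Proof of part (a)}

Let $\pi$ be uniform on $V_n$ and let $n$ be large. The set $V_n$ induces a connected subgraph, so its diameter is at most $n$. Independence and Jensen's inequality give
\begin{equation}\label{eq:crude}
\p_v(\tau_v>t)\le\E_v[R_v(t)^{1/2}]\le n\,\kappa^{f_v(t)}.
\end{equation}
Hence $\E_v[\tau_v]\le F_v(\log n/\log(1/\kappa))+1/(1-\kappa)\le CF_v(\log n)$, by \eqref{eq:growth} and $F_v(\log n)\ge1$. The coarse estimator of Lemma \ref{lem:coarse} with $\delta=1$ has Bayes cost at most $3\Theta(\pi)+1$. This proves the upper bound.

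For the lower bound, note that $\E_{Q_1}|\xi|<\infty$, because $D<\infty$ and $\E_{Q_1}[e^{-\xi}]=1$. Let $b:=\log n/(8\E_{Q_1}|\xi|)$ and $s_v:=F_v(b)-1\ge0$, so that $s_v+1\le f_v(s_v)<b$. Given an estimator, put
$$
\cE_v:=\{T\le s_v,\ d(v,\hv)\le s_v/2\}.
$$
At most $b$ of these events occur at once. Indeed, among the $v$ for which $\cE_v$ occurs, take one with the largest $s_v$; all the others lie in $\cN_v(s_v)$. By Markov's inequality and a change of measure at time $s_v$,
$$
\p_v(\cE_v)\le\p_v\big(L_v(s_v)>\sqrt n\big)+\sqrt n\,\p_\emptyset(\cE_v)\le\frac14+\sqrt n\,\p_\emptyset(\cE_v).
$$
Outside $\cE_v$ we have $T+d(v,\hv)\ge(s_v+1)/2=F_v(b)/2$. Therefore
$$
\E_\pi[T+d(v^*,\hv)]\ge\frac3{8n}\sum_{v\in V_n}F_v(b)-\frac{b^2}{2\sqrt n}.
$$
The last term tends to zero. Since $F_v(b)\ge1$, \eqref{eq:growth} gives $F_v(\log n)\le CF_v(b)$, and the lower bound follows.\qed

\begin{remark}\label{rem:D}
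Using an exponent $\beta\in(0,1)$ in \eqref{eq:crude} gives $\p_v(\tau_v>t)\le n^{2\beta}e^{\psi(1-\beta)f_v(t)}$. If $D=\infty$, then $\beta/|\psi(1-\beta)|\to0$ as $\beta\to0$. In lattices it follows that $\val_B^*(V_n)=o(F(\log n))$. So the condition $D<\infty$ is necessary in part (a).
\end{remark}

\subsection{The minimax value: Proof of part (b)}

By Theorem \ref{thm:add}, it suffices to compare $\Theta_*=\sup_\pi\Theta(\pi)$ with $t^\sharp=t^\sharp(U)$.

For the upper bound, fix an integer $j\ge2/\log(1/\kappa)$ and let $t+1\ge j(t^\sharp+1)$. By \eqref{eq:growth}, $\kappa^{f_u(t)}\le e^{-f_u(t^\sharp)}\kappa^{(t+1)/2}$ for every $u$. Subadditivity of the square root gives, for every prior on $U$,
$$
\sum_v\pi_v\p_v(\tau_v>t)\le\sum_v\pi_v\E_v[R_v(t)^{1/2}]\le\sum_{u,v\in U}d(u,v)\kappa^{f_u(t)+f_v(t)}\le\kappa^{t+1}.
$$
Hence $\Theta_*\le j(t^\sharp+1)+C$. This step needs no moment condition.

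For the lower bound we may assume that $t:=t^\sharp-1$ is large. Let $\gamma:=\min\{1,1/(8(D+D'))\}$ and $s:=\lfloor\gamma(t+1)\rfloor-1$, so that $f_u(s)\le\gamma f_u(t)$ for all $u$. By Theorem \ref{thm:first}, it suffices to find a prior with $\Psi_v(s)>1/2$ throughout its support. We use the bound $\psi(\theta)\ge-\theta D'$.

\smallskip
\noindent{\bf Case 1: $\sum_{v\in U}e^{-f_v(t)/2}\le1$.} Since $t<t^\sharp$, some $u,v\in U$ satisfy $\log d(u,v)>(f_u(t)+f_v(t))/2$. Then $d(u,v)>2s$ and $\log d(u,v)\ge(D+D')(f_u(s)+f_v(s))$. For the uniform prior on $\{u,v\}$, this gives $\Psi_u(s)=\Psi_v(s)=1$.

\smallskip
\noindent{\bf Case 2: $\sum_{v\in U}e^{-f_v(t)/2}>1$.} For some integer $b\ge(t+1)^2/2$, the set $A:=\{v\in U:f_v(t)=b\}$ has at least $e^{b/4}$ elements. Otherwise the sum would be at most $\sum_{b\ge(t+1)^2/2}e^{-b/4}<1$. Take the uniform prior on $A$. For $v\in A$, the sum $\Psi_v(s)$ has at least $e^{b/4}-\Delta^{2t+1}\ge e^{b/4}/2$ terms, and each is at least $e^{-(D+D')\gamma b}\ge e^{-b/8}$. So $\Psi_v(s)>1/2$.\qed

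\subsection{Counterexamples: Proof of parts (c) and (d)}

For (c), take the infinite binary tree with root $v_0$, in which every vertex has two children, and attach a one-way infinite path to $v_0$. This tree has maximum degree three and no leaves, so $\alpha_G=0$. Also $r_n\sim\log_2n$. The vertex $v$ on the path at distance $r_n$ from $v_0$ has $f_v(t)=(t+1)^2$ for $t\le r_n$. Together with \eqref{eq:growth}, this shows that $\max_{v\in V_n}F_v(\log n)\asymp\sqrt{\log n}$.

Every vertex of the binary tree has $f_v(t)\ge2^t$, and at most $r_n+1$ candidates lie outside it. For $t=\lceil2\log_2\log n\rceil$ we therefore have
$$
\sum_{v\in V_n}e^{-f_v(t)}\le ne^{-\log^2n}+(r_n+1)e^{-t^2/2}=o(1/r_n).
$$
Distances in $V_n$ are at most $2r_n+2$, so $t^\sharp(V_n)\le t$ for large $n$. The upper bound in part (b) gives $\val_M^*(V_n,\alpha)=O(\log\log n)$.

For (d), choose $A_j$ with $Q_1(e^{W_{j(j+1)}}>A_j)\le1/4$, and choose integers $M_j\ge4A_j$. Take an infinite path $v_0,v_1,\ldots$, and for each $j\ge1$ attach $M_j$ pendant paths of length $j$ to $v_j$. Fix $j$, and call these paths (without $v_j$) $P_1,\ldots,P_{M_j}$ and their leaves $u_1,\ldots,u_{M_j}$. For large $n$, all the $u_i$ lie in $V_n$.

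Let $\p^\circ$ be the law of the signals when every vertex $w$ is affected from time $j+d(v_j,w)$ on. The law $\p_{u_i}$ differs from $\p^\circ$ only on $P_i$, where the vertex at distance $k$ from $v_j$ is affected $2k$ steps earlier. So exactly $j(j+1)$ signals change from $Q_0$ to $Q_1$. For any estimator,
$$
\p_{u_i}(\hv\in P_i)\le\frac14+A_j\,\p^\circ(T<\infty,\ \hv\in P_i).
$$
The events on the right are disjoint, so $\p_{u_i}(\hv\in P_i)\le1/2$ for some $i$. For this $i$, $\E_{u_i}[d(u_i,\hv)]\ge j/2$. Taking $j>2\alpha$ shows that no estimator is feasible for large $n$.\qed

\section{Conclusion and future directions}\label{sec:conclusion}

For deterministic cascades, we have determined the optimal values up to $o(1)$ in resolving homogeneous graphs and to first order in all graphs of bounded degree. We have also determined the order of the Bayesian value in all locally finite graphs.

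Three questions are not answered here. In graphs that are not resolving, our minimax results require $\alpha>\alpha_G$, and the threshold in \eqref{eq:omega} is not optimized. For unbounded degrees we do not know the leading constant of the Bayesian value. Finally, our proofs rely on the affected set being determined by the source. For the random cascades of \cite{SRP}, it would be interesting to know whether an analogue of Lemma \ref{lem:drift} holds, since that is the main ingredient in Theorem \ref{thm:add}.

\end{document}
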